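\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ub}{\overline U}
\newcommand{\pib}{\overline\pi}
\newcommand{\et}{\textup{\'et}}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[The refined Coates--Sinnott conjecture by Cramer's rule]
{A Short Proof of the Refined Coates--Sinnott Conjecture for Global Function Fields}
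\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an abelian extension of global function fields, Dodge and Popescu expressed the
Fitting ideals of the even $K$-groups in terms of special values of the equivariant
$L$-function. We give a short proof of their theorem in full generality. The crossed
homomorphisms from the geometric fundamental group to the group ring form a projective
module, on which a lift of Frobenius acts with an evident eigenvector. The theorem
follows by applying Cramer's rule to that eigenvector. The proof uses no $1$-motives,
Iwasawa algebras or auxiliary primes, and it does not need the Riemann hypothesis for
curves.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{DP}, Dodge and Popescu prove that the function field analogue of the
Coates--Sinnott conjecture holds as an equality of Fitting ideals. They deduce this from
the equivariant main conjecture for Picard $1$-motives, due to Greither and Popescu
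\cite{GP1}. In this article we obtain the same equality directly from the basic facts
about the \'etale cohomology of an affine curve.

The problem comes from number fields, where it goes back to \cite{CS}.

\begin{conjecture}[Coates--Sinnott]\label{conj}
Let $K/k$ be an abelian extension of number fields with group $G$, and let $n\geq2$. Let
$\theta\in\Q[G]$ be the value at $s=1-n$ of the equivariant $L$-function, with the Euler
factors removed at a finite set of primes containing the infinite and the ramified ones.
Then
$$\Ann_{\Z[G]}(K_{2n-1}(\cO_K)_{\rm tors})\cdot\theta\subseteq
\Ann_{\Z[G]}(K_{2n-2}(\cO_K)).$$
\end{conjecture}

At odd primes with vanishing $\mu$-invariant, Greither and Popescu
\cite[Theorem 6.11]{GP2} sharpened this inclusion to a formula for a Fitting ideal. The
recent preprint of Chen \cite{Chen} treats all primes and describes the intervening work.

From now on, $K/k$ is a finite abelian extension of global fields of characteristic
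$p>0$, with group $G$, and $\F_q$ is the exact field of constants of $k$. Let $S$ be a
finite nonempty set of primes of $k$ containing those which ramify in $K$, and let
$\cO_{K,S}$ be the ring of $S$-integers of $K$. For $v\notin S$, write $d_v$ for the
degree of $v$ over $\F_q$ and $\sigma_v\in G$ for its arithmetic Frobenius. The
equivariant $L$-function is
$$\Theta_S(u)=\prod_{v\notin S}(1-\sigma_v^{-1}u^{d_v})^{-1}\in 1+u\,\Z[G][[u]].$$
It is a rational function of $u=q^{-s}$, and its value at $s=1-n$ is
$\Theta_S(q^{n-1})\in\Q[G]$; both facts will reappear in \S\ref{sec:det}. We write $\Fit$
for the initial Fitting ideal.

As in \cite{DP}, the $K$-groups are reached through the following known results.

\begin{theorem}\label{QL}
Let $n\geq2$ and $i\in\{1,2\}$.
\begin{enumerate}
\item The group $K_{2n-i}(\cO_{K,S})$ is finite, of order prime to $p$.
\item For each prime $\ell\neq p$ there is an isomorphism of $\Z_\ell[G]$-modules
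$$K_{2n-i}(\cO_{K,S})\otimes\Z_\ell\simeq H^i_{\et}(\cO_{K,S},\Z_\ell(n)).$$
\end{enumerate}
\end{theorem}

Part (1) combines theorems of Harder, Quillen and Geisser--Levine; see
\cite[\S VI.6]{Weibel}. Part (2) is the Quillen--Lichtenbaum conjecture, a consequence of
the theorem of Rost and Voevodsky \cite{Voevodsky}; see \cite{Kolster} and
\cite[Chapter VI]{Weibel}.

The statement to be proved is \cite[Theorem 1.8]{DP}. The inclusion $\subseteq$ in its
first part had been obtained in \cite[Theorem 5.20]{GP1}.

\begin{theorem}[Dodge--Popescu]\label{main}
For every $n\geq2$ and every prime $\ell\neq p$,
\begin{enumerate}
\item $\Fit_{\Z_\ell[G]}H^1_{\et}(\cO_{K,S},\Z_\ell(n))\cdot\Theta_S(q^{n-1})
=\Fit_{\Z_\ell[G]}H^2_{\et}(\cO_{K,S},\Z_\ell(n))$;
\item $\Theta_S(q^{n-1})$ is a unit of $\Z_p[G]$.
\end{enumerate}
\end{theorem}

Here is the idea. Put $R=\Z_\ell[G]$, and let $P$ be the module of crossed homomorphisms
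from the geometric fundamental group to $R$. It is projective, because an affine curve
over an algebraically closed field has no $H^2$. Any lift $\phi$ of Frobenius acts on $P$,
and the coboundary $b$ of $1$ is an eigenvector. The group
$H^2_{\et}(\cO_{K,S},\Z_\ell(n))$ is the cokernel of the matrix $(1-\phi\mid b)$. Since
$b$ is an eigenvector, Cramer's rule gives all the maximal minors of this matrix at once.

\begin{remark}
\begin{enumerate}
\item[]
\item The proof in \cite{DP} starts from a Picard $1$-motive attached to an auxiliary set
of primes, and from the projectivity theorem and the main conjecture of \cite{GP1}. It then
uses duality of $1$-motives, the Riemann hypothesis, descent from an Iwasawa algebra, and
the lemmas of Burns and Greither \cite{BG} on Pontryagin duals and four-term sequences. We
use none of these. The facts about curves that we quote are listed in \S\ref{sec:etale}.
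The only one involving $L$-functions is the classical determinant formula for a single
character, with coefficients in a field.

\item Snaith \cite[\S3]{Snaith} derived annihilation results for curves from perfect
complexes and relative $K_0$, and Witte \cite{Witte} related the main conjecture of
\cite{GP1} to his noncommutative main conjecture. The projectivity of $P$ is an elementary
counterpart of the projectivity theorem of \cite{GP1}, and of the perfectness of \'etale
cohomology complexes \cite[Rapport, \S4]{SGA}. Popescu and Yin \cite{PY} have recently
found formulas for the higher Fitting ideals of $H^2$, in terms of Picard $1$-motives and
auxiliary primes. We do not consider those ideals.

\item The algebraic devices used below are old. Lemma \ref{cramer} is the computation
behind the Hilbert--Burch theorem \cite[\S20.4]{Eisenbud}. In knot theory it shows that the
first elementary ideal of a link with several components is the Alexander polynomial times
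the augmentation ideal (cf.\ \cite{Fox}); our $P$ corresponds to the dual of an Alexander
module. Proposition \ref{proj} uses the Eilenberg--Watts argument \cite{Watts}. The
congruence which gives Theorem \ref{main}(2) is adapted from \cite[\S5.2]{DP}. Here it also
takes the place of the Riemann hypothesis.
\end{enumerate}
\end{remark}

The integral statement \cite[Theorem 1.10]{DP} follows one prime at a time, just as it
does in that paper.

\begin{theorem}[Dodge--Popescu]\label{integral}
For every $n\geq2$,
$$\Fit_{\Z[G]}(K_{2n-1}(\cO_{K,S}))\cdot\Theta_S(q^{n-1})
=\Fit_{\Z[G]}(K_{2n-2}(\cO_{K,S})).$$
\end{theorem}

\begin{proof}
The two sides are finitely generated subgroups of $\Q[G]$, so they are equal if their
$\Z_\ell$-spans in $\Q_\ell[G]$ are equal for all primes $\ell$. Fitting ideals commute
with extension of scalars. For $\ell\neq p$ the spans therefore agree by Theorems
\ref{QL}(2) and \ref{main}(1). For $\ell=p$ both are $\Z_p[G]$, by Theorems \ref{QL}(1)
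and \ref{main}(2).
\end{proof}

\section{Algebraic Background}

For the rest of the article we fix $n\geq2$ and a prime $\ell\neq p$, and we put
$R=\Z_\ell[G]$.

\subsection{Group rings}
The ring $R$ is a finite product of local rings. A finitely generated projective
$R$-module is thus free over each factor, of a rank which may depend on the factor.
Determinants of endomorphisms are defined factor by factor, and they commute with
extension of scalars. An endomorphism whose determinant is not a zero-divisor is
injective.

\begin{lemma}\label{units}
An element of $1+p\Z[G]$ is invertible both in $\Z_p[G]$ and in $\Q[G]$. In particular it
is not a zero-divisor in $R$.
\end{lemma}

\begin{proof}
Multiplication by such an element on $\Z[G]$ is given by an integer matrix whose
determinant is congruent to $1$ modulo $p$.
\end{proof}

\subsection{Fitting ideals}
If $M$ is the cokernel of a matrix with $m$ rows, then $\Fit_R(M)$ is the ideal generated
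by its $m\times m$ minors \cite[\S20.2]{Eisenbud}. For instance, $\Fit_R(R/I)=I$. For an
element $b$ of a finitely generated projective $R$-module $P$, put
$$c(b)=\{\lambda(b)\mid\lambda\in\Hom_R(P,R)\}.$$
When $P$ is free, this is the ideal generated by the coordinates of $b$.

\begin{lemma}\label{cramer}
Let $P$ be a finitely generated projective $R$-module. Suppose that $A\in\End_R(P)$,
$b\in P$ and $a\in R$ satisfy $Ab=ab$. Then
$$a\cdot\Fit_R\bigl(P/(AP+Rb)\bigr)=\det(A)\cdot\bigl(aR+c(b)\bigr).$$
\end{lemma}

\begin{proof}
Passing to a local factor, we may assume that $P$ is free of rank $m$. If $m=0$, both
sides are $aR$. Otherwise the quotient is the cokernel of the $m\times(m+1)$ matrix
$(A\mid b)$. By Cramer's rule its maximal minors are, up to sign, $\det(A)$ and the
coordinates of $\adj(A)b$, where $\adj(A)$ is the adjugate. It remains to note that
\[a\cdot\adj(A)b=\adj(A)Ab=\det(A)\,b.\qedhere\]
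\end{proof}

\section{\'Etale cohomology groups and $L$-functions}\label{sec:etale}

This section fixes notation and states the standard results that we need.

Let $U=\operatorname{Spec}\cO_{k,S}$ and $\Ub=U\times_{\F_q}\overline\F_q$. The smooth
curve $\Ub$ is connected and affine. If $k_S\supseteq K$ is the maximal separable
extension of $k$ unramified outside $S$, the fundamental groups of $U$ and $\Ub$ are
$$\pi=\Gal(k_S/k),\qquad \pib=\Gal(k_S/k\overline\F_q).$$
Choose any $\phi\in\pi$ which acts on $\overline\F_q$ by $x\mapsto x^q$. Let $\sigma\in G$
be the image of $\phi$, and let $H\subseteq G$ be the image of $\pib$. If $\phi$ acts on a
module $M$, then $M^\phi$ and $M_\phi$ denote the kernel and the cokernel of $1-\phi$.

\subsection{\'Etale cohomology groups}
A finitely generated $\Z_\ell$-module $N$ with a continuous action of $\pi$ defines a
lisse sheaf on $U$. Its \'etale cohomology, on $U$ or on $\Ub$, is the inverse limit of
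that of the finite modules $N/\ell^rN$.

\begin{proposition}\label{standard}
The following hold, functorially in $N$.
\begin{enumerate}
\item $H^i(\Ub,N)=0$ for $i\geq2$.
\item If $N$ is finite and $i\leq 1$, then $H^i(\Ub,N)$ is finite, and it is
$\phi$-equivariantly isomorphic to the continuous group cohomology $H^i(\pib,N)$.
\item For $i\geq1$ there is an exact sequence
$$0\to H^{i-1}(\Ub,N)_\phi\to H^i(U,N)\to H^i(\Ub,N)^\phi\to0.$$
\end{enumerate}
\end{proposition}

\begin{proof}
For finite $N$, see \cite{Milne}: V.2 and VI.7.2 for finiteness and vanishing, III.4 for
the description of $H^1$ by torsors, and III.2.20 for the Hochschild--Serre spectral
sequence, which gives (3). The general case follows because inverse limits are exact on
systems of finite groups.
\end{proof}

Let $c_\ell:\pi\to\Z_\ell^\times$ be the cyclotomic character, and define
$$\rho:\pi\to R^\times,\qquad \rho(g)=c_\ell(g)^n\,(g|_K)^{-1}.$$
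Then $\rho(\phi)=q^n\sigma^{-1}$ and $\rho(\pib)=H$. \emph{Whenever an $R$-module is used
as a module of coefficients, $\pi$ acts on it through $\rho$.} With this convention
Shapiro's lemma gives isomorphisms of $R$-modules
\begin{equation}\label{shapiro}
H^i_{\et}(\cO_{K,S},\Z_\ell(n))\simeq H^i(U,R).
\end{equation}
Indeed, direct image along the finite \'etale map $f:\operatorname{Spec}\cO_{K,S}\to U$
preserves cohomology. The stalk of $f_*\Z_\ell$ consists of the functions
$F:\Hom_k(K,k_S)\to\Z_\ell$, with $(\tau F)(x)=F(x\circ\tau)$ for $\tau\in G$ and
$(gF)(x)=F(g^{-1}\circ x)$ for $g\in\pi$. It is free of rank one over $R$, and $g$ acts on
it as $(g|_K)^{-1}$.

\subsection{The $L$-functions}
For $v\notin S$, let $\phi_v\in\pi$ be an arithmetic Frobenius at $v$.

\begin{theorem}[Weil, Grothendieck]\label{trace}
Let $E/\Q_\ell$ be a finite extension, and let $\pi$ act on its ring of integers $\cO_E$
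through a continuous character $\psi:\pi\to\cO_E^\times$. Put
$H^i(\Ub,E)=H^i(\Ub,\cO_E)[1/\ell]$. Then, in $E[[u]]$,
$$\prod_{v\notin S}\bigl(1-\psi(\phi_v)(u/q)^{d_v}\bigr)^{-1}
=\frac{\det_E(1-u\phi\mid H^1(\Ub,E))}{\det_E(1-u\phi\mid H^0(\Ub,E))}.$$
\end{theorem}

\begin{proof}
This is the formula of \cite[Rapport, 3.1]{SGA} or \cite[VI.13.3]{Milne} for the rank one
$E$-sheaf $\mathcal F$ with character $c_\ell\psi^{-1}$. To match the normalizations, note
that the geometric Frobenius $\phi_v^{-1}$ acts on $\mathcal F$ by
$\psi(\phi_v)q^{-d_v}$. By Poincar\'e duality, $\phi^{-1}$ on $H^{2-i}_c(\Ub,\mathcal F)$
is the transpose of $\phi$ on $H^i(\Ub,E)$.
\end{proof}

\section{Crossed Homomorphisms}

For a finitely generated $R$-module $N$ with its $\ell$-adic topology, let
$$Z(N)=\{z:\pib\to N\text{ continuous}\mid
z(gh)=z(g)+\rho(g)z(h)\text{ for all }g,h\in\pib\}.$$
This is an $R$-module, and $Z(N)=\varprojlim Z(N/\ell^rN)$. The element $\phi$ acts
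$R$-linearly on it by
$$(\phi z)(g)=\rho(\phi)\,z(\phi^{-1}g\phi).$$
For $x\in N$, let $\partial x$ be the coboundary $g\mapsto(\rho(g)-1)x$. We have a
$\phi$-equivariant exact sequence of $R$-modules
\begin{equation}\label{basic}
0\to H^0(\Ub,N)\to N\xrightarrow{\ \partial\ }Z(N)\to H^1(\Ub,N)\to0.
\end{equation}
For finite $N$ this is Proposition \ref{standard}(2), which also shows that $Z(N)$ is
finite. The general case follows by passing to the limit. We put
$$P=Z(R),\qquad b=\partial1\in P,\qquad J=\sum_{h\in H}(h-1)R.$$

\subsection{Galois module structure}

\begin{proposition}\label{proj}
The $R$-module $P$ is finitely generated and projective. For every finitely generated
$R$-module $N$, the $\phi$-equivariant map
$$P\otimes_RN\to Z(N),\qquad z\otimes x\mapsto\bigl(g\mapsto z(g)x\bigr)$$
is an isomorphism.
\end{proposition}

\begin{proof}
The functor $Z$ is clearly left exact. Let $N\to N'$ be a surjection of finite modules.
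Its kernel has no $H^2$ on $\Ub$, so $H^1(\Ub,N)\to H^1(\Ub,N')$ is onto. Coboundaries
lift as well, and hence $Z(N)\to Z(N')$ is onto. An inverse limit of surjections of finite
groups is surjective, so the same holds for finitely generated modules. Thus $Z$ is exact.

The displayed map is bijective when $N$ is free. Both sides are right exact in $N$, so a
finite presentation shows that it is bijective for all $N$. Hence $P\otimes_R-$ is exact
on finitely generated modules, and $P$ is flat. Moreover
$P=\varprojlim Z(R/\ell^rR)=\varprojlim P/\ell^rP$, and $P/\ell P=Z(R/\ell R)$ is finite.
So $P$ is finitely generated. A finitely generated flat module over a Noetherian ring is
projective.
\end{proof}

\begin{corollary}\label{content}
We have $c(b)=J$.
\end{corollary}

\begin{proof}
Evaluation at $g\in\pib$ is a linear form on $P$, and the values $b(g)=\rho(g)-1$ generate
$J$. So $J\subseteq c(b)$. Conversely, $b$ maps to zero in $Z(R/J)=P/JP$. Thus $b\in JP$,
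and $c(b)\subseteq J$.
\end{proof}

\subsection{The determinant of Frobenius}\label{sec:det}

\begin{proposition}\label{det}
In $R[[u]]$ we have
$$\det\nolimits_R(1-u\phi\mid P)=(1-q^n\sigma^{-1}u)\cdot\Theta_S(q^{n-1}u).$$
\end{proposition}

\begin{proof}
Let $E/\Q_\ell$ be a finite extension containing the $|G|$-th roots of unity. It is enough
to prove the identity after applying each character $\chi:G\to\cO_E^\times$. Regard $\cO_E$
as an $R$-module through $\chi$, so that $\pi$ acts on it by $\psi=\chi\circ\rho$. Take
$N=\cO_E$ in \eqref{basic} and invert $\ell$. By Proposition \ref{proj} we get a
$\phi$-equivariant exact sequence
$$0\to H^0(\Ub,E)\to E\to P\otimes_RE\to H^1(\Ub,E)\to0.$$
Therefore
$$\chi\bigl(\det\nolimits_R(1-u\phi\mid P)\bigr)=(1-\psi(\phi)u)\cdot
\frac{\det_E(1-u\phi\mid H^1(\Ub,E))}{\det_E(1-u\phi\mid H^0(\Ub,E))}.$$
Here $\psi(\phi)=\chi(q^n\sigma^{-1})$. Since
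$\psi(\phi_v)=q^{nd_v}\chi(\sigma_v^{-1})$, Theorem \ref{trace} shows that the fraction is
$\chi(\Theta_S(q^{n-1}u))$.
\end{proof}

\begin{corollary}\label{value}
Put $a=1-q^n\sigma^{-1}$ and $\Delta=\det_R(1-\phi\mid P)$. Then $a$ and $\Delta$ lie in
$1+q\Z[G]$, and $\Theta_S(q^{n-1})=a^{-1}\Delta$ in $\Q[G]$.
\end{corollary}

\begin{proof}
The left side of Proposition \ref{det} is a polynomial. The right side lies in
$1+qu\,\Z[G][[u]]$, because $n\geq2$. So both lie in $1+qu\,\Z[G][u]$. Since $a$ is
invertible in $\Q[G]$ by Lemma \ref{units}, we may set $u=1$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Part (1), $\ell\neq p$}
Write $H^i$ for $H^i_{\et}(\cO_{K,S},\Z_\ell(n))$, and let $A$ be the endomorphism
$1-\phi$ of $P$. Since $\partial$ commutes with $\phi$, we have $\phi b=\rho(\phi)b$, that
is,
$$Ab=ab.$$
By Corollary \ref{value} and Lemma \ref{units}, neither $a$ nor $\Delta=\det(A)$ is a
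zero-divisor in $R$. In particular $A$ is injective.

Sequence \eqref{basic} gives $H^1(\Ub,R)=P/Rb$. It also identifies $H^0(\Ub,R)$ with the
module of $H$-invariants of $R$, which is $(\sum_{h\in H}h)R\simeq R/J$, and on which
$1-\phi$ acts as $a$. So \eqref{shapiro} and Proposition \ref{standard} yield
\begin{equation}\label{H2}
H^2\simeq P/(AP+Rb)
\end{equation}
and an exact sequence
$$0\to R/(aR+J)\to H^1\to(P/Rb)^\phi\to0.$$

The last term is zero. Indeed, suppose that $Az=rb$ with $z\in P$ and $r\in R$. Then
$A(az-rb)=0$, so $az=rb$. As $b$ vanishes on the kernel of $\pib\to H$, so does $z$. Hence
$z$ comes from a crossed homomorphism $H\to R$. This is a coboundary, because $R$ is a free
$\Z_\ell[H]$-module, and so $z\in Rb$. We conclude that
\begin{equation}\label{H1}
\Fit_R(H^1)=aR+J.
\end{equation}

Now apply Lemma \ref{cramer} to \eqref{H2}. By Corollary \ref{content} and \eqref{H1},
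$$a\cdot\Fit_R(H^2)=\Delta\cdot(aR+J)=\Delta\cdot\Fit_R(H^1).$$
Multiplying by $a^{-1}$ in $\Q_\ell[G]$ and using Corollary \ref{value}, we obtain
$$\Fit_R(H^2)=\Theta_S(q^{n-1})\cdot\Fit_R(H^1).$$

\subsection{Part (2), the prime $p$}
By Corollary \ref{value}, $\Theta_S(q^{n-1})$ is a quotient of two elements of
$1+q\Z[G]$. Both are units of $\Z_p[G]$ by Lemma \ref{units}. This completes the proof of
Theorem \ref{main}, and with it that of Theorem \ref{integral}. \qed

\begin{thebibliography}{99}

\bibitem{BG} D. Burns and C. Greither, \emph{Equivariant Weierstrass preparation and values
of $L$-functions at negative integers}, Doc. Math., Extra Volume Kato (2003), 157--185.

\bibitem{Chen} X. Chen, \emph{Special values of zeta functions, higher Fitting ideals and
the Birch--Tate formula for tori}, arXiv:2612.06070 (2026).

\bibitem{CS} J. Coates and W. Sinnott, \emph{An analogue of Stickelberger's theorem for the
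higher $K$-groups}, Invent. Math. \textbf{24} (1974), 149--161.

\bibitem{SGA} P. Deligne, \emph{Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes in
Math. 569, Springer, 1977.

\bibitem{DP} J. Dodge and C. D. Popescu, \emph{The refined Coates--Sinnott conjecture for
characteristic $p$ global fields}, arXiv:1204.3535 (2012).

\bibitem{Eisenbud} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic
geometry}, Grad. Texts in Math. 150, Springer, 1995.

\bibitem{Fox} R. H. Fox, \emph{Free differential calculus, II: The isomorphism problem of
groups}, Ann. of Math. \textbf{59} (1954), 196--210.

\bibitem{GP1} C. Greither and C. D. Popescu, \emph{The Galois module structure of
$\ell$-adic realizations of Picard $1$-motives and applications}, Int. Math. Res. Not.
(2012), 986--1036; arXiv:1005.0661.

\bibitem{GP2} C. Greither and C. D. Popescu, \emph{An equivariant main conjecture in
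Iwasawa theory and applications}, J. Algebraic Geom. \textbf{24} (2015), 629--692;
arXiv:1103.3069.

\bibitem{Kolster} M. Kolster, \emph{$K$-theory and arithmetic}, in: Contemporary
developments in algebraic $K$-theory, ICTP Lect. Notes XV, Trieste, 2004.

\bibitem{Milne} J. S. Milne, \emph{\'Etale cohomology}, Princeton Math. Series 33,
Princeton University Press, 1980.

\bibitem{PY} C. D. Popescu and W. Yin, \emph{A sum formula for higher Fitting ideals and
its arithmetic applications}, arXiv:2612.34549 (2026).

\bibitem{Snaith} V. P. Snaith, \emph{Relative $K_0$, annihilators, Fitting ideals and the
Stickelberger phenomena}, arXiv:math/0203293 (2002).

\bibitem{Voevodsky} V. Voevodsky, \emph{On motivic cohomology with
$\mathbf Z/l$-coefficients}, Ann. of Math. \textbf{174} (2011), 401--438.

\bibitem{Watts} C. E. Watts, \emph{Intrinsic characterizations of some additive functors},
Proc. Amer. Math. Soc. \textbf{11} (1960), 5--8.

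\bibitem{Weibel} C. A. Weibel, \emph{The $K$-book: an introduction to algebraic
$K$-theory}, Grad. Stud. Math. 145, Amer. Math. Soc., 2013.

\bibitem{Witte} M. Witte, \emph{On a noncommutative Iwasawa main conjecture for function
fields}, arXiv:1710.09113 (2017).

\end{thebibliography}

\end{document}
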